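# Fourier–Mukai duality for elliptic Cherednik algebras and the Calogero–Moser Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group act on an abelian variety. We prove that the Fourier–Mukai transform extends, for all couplings, to a derived equivalence between the associated sheaf of Cherednik algebras and an explicit Cherednik algebra on the dual variety. The equivalence exchanges the Planck constant with the twisting parameter. We use it to compute the global sections and the cohomology of the full sheaf. The main theorem of Etingof, Felder, Ma and Veselov follows as a special case, and extends to groups with no fixed point. We also show that the Hamiltonians of the elliptic spin Calogero–Moser system form, in each irreducible spin sector, a maximal commutative algebra. It is freely generated by operators whose orders are the hook lengths of the corresponding partition.

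## 1. Introduction

Let a finite group $G$ act on an abelian variety $X$. Etingof [E] attached to this action a sheaf $\mathcal H$ of Cherednik algebras.

### Previous results

1. Etingof, Felder, Ma and Veselov [EFMV] assume that $G$ fixes the origin and is an irreducible reflection group. They substitute the elliptic Dunkl operators of [BFV, EM], and their dynamical parameter $\lambda$, into the classical rational Calogero–Moser Hamiltonians. Their main theorem (Theorem 3.1) says that the result is regular at $\lambda=0$ and gives an integrable system. Their Theorem 6.1 identifies this system with the global sections of the *spherical* subsheaf of $\mathcal H$.

2. For Weyl groups, Chalykh extended the substitution to the classical elliptic Hamiltonians [C1] and to the whole classical spherical rational Cherednik algebra [C2]. This gives the largest family of commuting Hamiltonians of the elliptic spin system known to me.

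3. For $G=1$, Mukai's equivalence [M] was extended to differential operators by Laumon [L] and Rothstein [R], and to twisted differential operators by Polishchuk and Rothstein [PR]. Groechenig [Gr] obtained equivalences for resolutions of certain undeformed orbifolds. Nevins [N] proved a generic Langlands-type equivalence for the type $A$ system. A duality of coupling constants appears in [EFMV, §3.3] for type $BC_n$, and a duality of Lax matrices appears in [ACL] in rank one.

### New results

- **Theorem A** is a global derived equivalence, for arbitrary couplings, Planck constant and twisting.
- **Theorem B** computes the global sections and cohomology of the whole sheaf $\mathcal H$. It gives a necessary and sufficient condition for a symbol to come from a global operator, together with a multiplicative quantization of all such symbols.
- **Corollary C** contains the main theorem of [EFMV] and removes its fixed-point hypothesis. It therefore covers the non-split groups in Popov's classification [Po].
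- **Theorem D** determines the algebra of spin Hamiltonians and proves that no commuting operator can be added to it.

Two ideas are borrowed. Cancelling the pole in $\lambda$ against a Dunkl operator in $\lambda$ comes from [EFMV, §5.1]. Using a bimodule generated on both sides by the Poincaré bundle comes from [PR]. Theorem D also uses Bellamy's results on Verma modules [B].

## 2. Definitions and statements

### 2.1. Notation

Let $X=V/\Gamma$ be an abelian variety of dimension $n$. Let $G$ be a finite group of automorphisms of the variety $X$ containing no nontrivial translation. It need not fix a point. We write $g\cdot x$ for the action on $X$, and $gv$ for its linear part, which is a faithful action on $V$.

Fix an invariant positive Hermitian form $(\,,)$ on $V$, linear in the first argument. Put
$$\hat\Gamma=\{\mu\in V:\operatorname{Im}(\mu,\Gamma)\subset\pi\mathbb Z\},\qquad \hat X=V/\hat\Gamma,\qquad \chi_\mu(x)=e^{(x,\mu)-(\mu,x)} .$$
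Then $\hat X$ is the dual abelian variety, on which $G$ acts linearly. For $\mu\in\hat\Gamma$, the function $\chi_\mu$ is a character of $X$.

The letters $U\subset X$ and $\hat U\subset\hat X$ denote nonempty $G$-stable affine open sets. A function on $V$ is *regular over* $U$ if it is meromorphic on $V$ and holomorphic on the preimage of $U$. We use the same term for $\hat U$ and $U\times\hat U$. By GAGA, the following are algebraic line bundles.

- The Poincaré bundle $\mathcal P$. Its sections on $U\times\hat U$ are the functions $F(x,\lambda)$, $\Gamma$-periodic in $x$, such that $e^{(\lambda,x)}F$ is regular over $U\times \hat U$ and $F(x,\lambda+\mu)=\chi_\mu(x)F(x,\lambda)$ for $\mu\in\hat\Gamma$.
- The bundle $\mathcal M_g$ on $\hat X$, for $g\in G$. Its sections are the functions $\psi$ regular over $\hat U$ with $\psi(\lambda+\mu)=\chi_\mu(g\cdot0)\psi(\lambda)$.

A nontrivial line bundle of degree zero has no sections. In this notation:

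**(V)** If $\nu\notin\hat\Gamma$, and $f$ is a function on $X$ with $e^{(\nu,x)}f$ holomorphic on $V$, then $f=0$.

Let $\mathcal R\subset G$ be the set of elements whose linear part is a reflection. For $s\in\mathcal R$, choose a unit vector $e_s$ spanning $(1-s)V$ and depending only on that line. Put $\alpha_s=(\,\cdot\,,e_s)$ and define $\zeta_s$ by $se_s=\zeta_se_s$. Then
$$v-sv=(1-\zeta_s)\alpha_s(v)e_s .$$
Since $(1-s)\Gamma\subset\Gamma$, the group $\Lambda_s=\alpha_s(\Gamma)$ is a lattice in $\mathbb C$. Denote its covolume by $\pi A_s$.

The preimage in $V$ of the fixed locus $X^s$ is $\alpha_s^{-1}(J_s)$ for a subset $J_s\subset\mathbb C$. The finite, possibly empty, set $J_s/\Lambda_s$ indexes the components of $X^s$.

A *coupling* $C$ is a $G$-invariant function on pairs consisting of $s\in\mathcal R$ and a component of $X^s$. We write its values as $C_s(a)$, $a\in J_s/\Lambda_s$. For $\lambda$ with $(1-s)\lambda\in\hat\Gamma$, define the *dual coupling* by the finite Fourier transform
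$$\hat C_{s^{-1}}(\lambda)=\frac1{(\zeta_s-1)A_s}\sum_{a\in J_s/\Lambda_s}C_s(a)\,\chi_{(1-s)\lambda}(ae_s). \tag{1}$$
It is constant on each hyperplane lying over $\hat X^s$. For $x\in X^s$ we have $x-s^{-1}x=s^{-1}\cdot0$. Hence
$$\hat C_s(\lambda+\mu)=\chi_\mu(s\cdot0)\,\hat C_s(\lambda)\qquad(\mu\in\hat\Gamma). \tag{2}$$

### 2.2. The two sheaves of algebras

Fix $t,u\in\mathbb C$. Let $\mathcal F$ be the ring of smooth functions $F(x,\lambda)$ defined on dense open subsets of $X\times V$, identified when they agree on a dense open set. Let $\partial_v$ and $\hat\partial_v$ be the holomorphic derivatives in $x$ and $\lambda$.

Adjoin commuting elements $p_v,\hat p_v$, linear in $v\in V$, with
$$[p_v,F]=t\,\partial_vF,\qquad[\hat p_v,F]=u\,\hat\partial_vF .$$
Let $\mathbb B=\mathcal F[p,\hat p]\rtimes(G\times G)$. Elements $g$ of the first factor act on $x$ and $p$, and elements $\hat g$ of the second act on $\lambda$ and $\hat p$. For example, $gFg^{-1}=F(g^{-1}\cdot x,\lambda)$ and $gp_vg^{-1}=p_{gv}$. Orders and symbols refer to the degree in $p,\hat p$.

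Let $\mathcal H(U)\subset\mathbb B$ be generated by $\mathcal O(U)$, the elements $g$, and
$$y_v=p_v+u\,\eta_v(x)+\sum_{s\in\mathcal R}\alpha_s(v)\phi_s(x)\,s .$$
The coefficients are chosen as follows.

- The function $\eta_v$ is $\Gamma$-periodic and linear in $v$, and $\eta_v-(v,x)$ is regular over $U$.
- The function $\phi_s$ is rational on $X$. Its only poles in $U$ lie along $X^s$, with polar parts $C_s(a)/(\alpha_s(x)-a)$.

Such functions exist because $U$ is affine. Different choices change $y_v$ by an element of $\mathcal O(U)\rtimes G$.

This defines the elliptic Cherednik algebra $\mathcal H=\mathcal H_{t,u,C}(X)$, a sheaf on $X/G$. The parameter $t$ is the Planck constant, and $u$ twists by a multiple of the Kähler class. The case $(t,u)=(1,0)$ is the critically twisted sheaf of [EFMV, Theorem 6.1].

We use the PBW theorem ([E, §§2.9–2.10], [EFMV, §6.1]). With $y^\beta$ running over ordered monomials for a basis of $V$, it says
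$$\mathcal H(U)=\bigoplus_{\beta,g}y^\beta g\,\mathcal O(U). \tag{3}$$

Dually, let $\hat{\mathcal H}(\hat U)\subset\mathbb B$ be generated by the spaces $\mathcal M_g(\hat U)\hat g$ and
$$\hat y_v=\hat p_v+t\,\hat\eta_v(\lambda)+\sum_{s\in\mathcal R}\alpha_s(v)\hat\phi_s(\lambda)\,\hat s .$$
Here $\hat\eta_v$ is $\hat\Gamma$-periodic and linear in $v$, and $\hat m_v:=\hat\eta_v-(v,\lambda)$ is regular over $\hat U$. The function $\hat\phi_s$ is a rational section of $\mathcal M_s$ whose only poles in $\hat U$ lie along $\hat X^s$. Its polar part near a point $\lambda_0$ over $\hat X^s\cap\hat U$ is $\hat C_s(\lambda_0)/\alpha_s(\lambda-\lambda_0)$. Such a section exists by (2).

The algebras $\mathcal H(U)$ and $\hat{\mathcal H}(\hat U)$ commute with each other. If $G$ fixes the origin, then all $\mathcal M_g$ equal $\mathcal O$, and
$$\hat{\mathcal H}=\mathcal H_{u,t,\hat C}(\hat X).$$

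Write $D(\cdot)$ for the unbounded derived category of quasi-coherent modules. Let $\Phi_0:D(\hat X)\to D(X)$ be Mukai's equivalence with kernel $\mathcal P$.

> **Theorem A.** For all $t,u,C$ there is an equivalence
> $$\Phi:D(\hat{\mathcal H}^{\rm op})\xrightarrow{\ \sim\ }D(\mathcal H).$$
> It agrees with $\Phi_0$ on underlying $\mathcal O$-modules, and $\Phi(E\otimes_{\mathcal O}\hat{\mathcal H})\cong\mathcal H\otimes_{\mathcal O}\Phi_0(E)$.

In particular, the quantum algebra at critical twisting is dual to a classical algebra.

### 2.3. Global operators

Put
$$c_s=\frac1{A_s}\sum_{a\in J_s/\Lambda_s}C_s(a).$$
Let $\mathsf H$ be the rational Cherednik algebra [EG]. It is generated by $SV\rtimes G$ and $SV^*\rtimes G$, with a common copy of $G$, subject to
$$[\xi,v]=u\,\xi(v)+\sum_sc_s\,\xi(e_s)\alpha_s(v)\,s\qquad(\xi\in V^*,\ v\in V). \tag{4}$$
By its PBW theorem, the Verma module $\Delta=\mathsf H/\mathsf HV^*$ is identified with $SV\rtimes G$. For $Q\in SV$, relation (4) gives
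$$\xi\cdot(Qg)=u\,(\partial_\xi Q)g+\sum_sc_s\,\xi(e_s)\,(d_sQ)\,sg,\qquad d_sQ=\frac{Q-sQ}{(1-\zeta_s)e_s}. \tag{5}$$

Let $\Sigma\subset SV\rtimes G$ be the common kernel of the operators (5). Equivalently, $\sigma\in\Sigma$ if and only if $V^*\sigma\subset\mathsf HV^*$. Thus $\Sigma$ is a graded subalgebra, and $\Sigma=\operatorname{End}_{\mathsf H}(\Delta)^{\rm op}$. We regard its elements as symbols through $v\mapsto p_v$.

> **Theorem B.** For all $t,u,C$ there is an algebra isomorphism
> $$\Sigma\xrightarrow{\ \sim\ }H^0(X/G,\mathcal H),\qquad\sigma\mapsto L_\sigma ,$$
> such that $L_g=g$ and $L_\sigma$ has principal symbol $\sigma$ for homogeneous $\sigma$. More generally, there is an isomorphism respecting Yoneda products
> $$H^*(X/G,\mathcal H)=\operatorname{Ext}^*_{\mathcal H}(\mathcal H,\mathcal H)\cong\operatorname{Ext}^*_{\mathsf H}(\Delta,\Delta).$$

So these algebras do not depend on $t$, and they depend on $C$ only through $c$.

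Let $e\in\mathbb CG$ be the symmetrizer. By (5), $e\Sigma e$ equals $(SV)^Ge$ if $u=0$, and $\mathbb Ce$ otherwise. This special case is [EFMV, Theorem 6.1].

When $u=0$, each central element $z\in\mathsf H$ defines a function $z^{\rm cl}(\lambda,p)$ through classical Dunkl operators; see §6. Every $Q\in(SV)^G$ is central, and $Q^{\rm cl}$ is the classical rational Calogero–Moser Hamiltonian. Let $\mathcal D_v$ be the elliptic Dunkl operators defined in §3.

> **Corollary C.** Let $u=0$.
>
> 1. For every central $z\in\mathsf H$, the operator $z^{\rm cl}(\lambda,\mathcal D)$ is regular at $\lambda=0$. Its value there is $L_{\bar z}$, where $\bar z$ is the class of $z$ in $\Delta$.
> 2. For $t=1$, the operators $L_Q$, with $Q\in(SV)^G$ homogeneous, act on invariant functions as commuting differential operators with symbols $Q$. For $t=0$, replacing the group elements in $L_Q$ by $1$ gives Poisson-commuting functions.

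Here is an example without a fixed point. Take $n\ge2$ and $\Gamma=\{x\in\mathbb Z[i]^n:\sum x_j\in(1+i)\}$. The linear group $G(4,4,n)$ and the reflection $x_1\mapsto1-x_1$ generate a copy of $G(4,2,n)$ acting on $X$. A point fixed by the former has $2x_1\in(1+i)$, and a point fixed by the latter does not.

The operators in Corollary C need not generate all global sections, even together with $G$. For instance, if $u=0$ and $c=0$, then $\Sigma=SV\rtimes G$, while the centre contributes only $(SV)^G$. This includes the Darboux operator when its four couplings sum to zero.

### 2.4. Spin systems

Now let $(t,u)=(1,0)$, and let $G$ act on $V$ as a reflection group. For an irreducible representation $\rho$, choose an idempotent $\epsilon$ with $\mathbb CG\epsilon\cong\rho$. Then
$$\mathbb D_\rho=\epsilon\,(\mathbb C(X)[\partial]\rtimes G)\,\epsilon$$
is the algebra of equivariant matrix differential operators with rational coefficients acting on $\rho^*$-valued functions. Define the algebra of spin Hamiltonians
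$$\mathcal A_\rho=\epsilon\,H^0(X/G,\mathcal H)\,\epsilon\subset\mathbb D_\rho .$$

For $G=S_n$ acting on the power $E^n$ of an elliptic curve with coupling $k$, this algebra contains the elliptic spin Calogero–Moser Hamiltonian (see [C2])
$$\sum_i\partial_i^2-2\sum_{i<j}k(k+s_{ij})\,\wp(x_i-x_j).$$

The *Calogero–Moser families* are the subsets of $\operatorname{Irr}G$ given by the blocks of the restricted quotient of $\mathsf H$; see [B, §3].

> **Theorem D.** Suppose that $\rho$ is alone in its Calogero–Moser family. Then:
>
> 1. $\mathcal A_\rho$ is a polynomial algebra in $n$ generators, of rank $\dim\rho$ over $(SV)^G$. It consists of the operators $\epsilon L_{\bar z}$ with $z$ central.
> 2. $\mathcal A_\rho$ is a maximal commutative subalgebra of $\mathbb D_\rho$.
> 3. Let $G=S_n\ltimes(\mathbb Z/m)^n$ act on $E^n$, where $m\in\{1,2,3,4,6\}$. Assume $k\ne0$ if $m=1$, and assume $C$ generic otherwise. Then the hypothesis holds for every $\rho$. The generators can be chosen with orders $m\,h(\square)$, where $h(\square)$ runs over the hook lengths of the multipartition labelling $\rho$.

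For the trivial representation of $S_n$, these are the familiar orders $1,\dots,n$. For the partition $(2,2)$, they are $1,2,2,3$.

## 3. Two-sided Dunkl operators

Let $\Lambda\subset\mathbb C$ be a lattice of covolume $\pi A$, with Weierstrass function $\sigma_\Lambda$. By Legendre's relation, its quasi-period map has the form $\omega\mapsto\kappa\omega+\bar\omega/A$. The Kronecker function
$$\Theta(z,w)=e^{-\kappa zw}\frac{\sigma_\Lambda(z+w)}{\sigma_\Lambda(z)\sigma_\Lambda(w)}$$
is symmetric. Its only poles are simple and lie along $z\in\Lambda$ and $w\in\Lambda$. Its residue along $z=0$ is $1$, and $\Theta(z+\omega,w)=e^{\bar\omega w/A}\Theta(z,w)$. Hence
$$\vartheta_\Lambda(z,w)=e^{-\bar zw/A}\,\Theta(z,w)$$
is $\Lambda$-periodic in $z$.

Now take $\Lambda=\Lambda_s$. The vector $\nu=\omega e_s/A_s$ belongs to $\hat\Gamma$ exactly when $\omega\in\Lambda_s$. In that case
$$\vartheta_{\Lambda_s}(\alpha_s(x),w+\omega)=\chi_\nu(x)\,\vartheta_{\Lambda_s}(\alpha_s(x),w). \tag{6}$$

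Define
$$k_s(x,\lambda)=\sum_{a\in J_s/\Lambda_s}C_s(a)\,\vartheta_{\Lambda_s}\big(\alpha_s(x)-a,\ (\zeta_s-1)A_s\,\alpha_s(\lambda)\big).$$

**Lemma 1.** The functions $k_s$ have the following properties.

- **(K1)** The function $e^{((s-1)\lambda,x)}k_s$ is meromorphic, with at most simple poles over $X^s\times\hat X$ and $X\times\hat X^s$ and no other poles.
- **(K2)** On $\alpha_s(x)=a\in J_s$, the function $(\alpha_s(x)-a)k_s$ equals $C_s(a)$.
- **(K3)** If $(1-s)\lambda_0\in\hat\Gamma$, then $\alpha_s(\lambda-\lambda_0)k_s$ has value $\hat C_{s^{-1}}(\lambda_0)\chi_{(s-1)\lambda_0}(x)$ at $\lambda=\lambda_0$.
- **(K4)** $k_s(x,\lambda+\mu)=\chi_\mu(s^{-1}\cdot x-x)\,k_s(x,\lambda)$ for $\mu\in\hat\Gamma$.
- **(K5)** $\alpha_{s'}(gv)\,k_{s'}(g\cdot x,g\lambda)=\alpha_s(v)\,k_s(x,\lambda)$ for $s'=gsg^{-1}$.

*Proof.* Properties (K1) and (K2) follow from those of $\Theta$.

By (6), the value in (K3) is
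$$\frac1{(\zeta_s-1)A_s}\sum_aC_s(a)\,\chi_{(s-1)\lambda_0}(x-ae_s).$$
This is the stated expression, by (1).

Again by (6), translating $\lambda$ by $\mu$ multiplies the summand indexed by $a$ by $\chi_\mu((s^{-1}-1)(x-ae_s))$. Since $ae_s\in X^s$, this equals $\chi_\mu(s^{-1}\cdot x-x)$, which proves (K4).

For generic fixed $\lambda$, both sides of (K5) become meromorphic after multiplication by $e^{((s-1)\lambda,x)}$. They have the same polar parts because $C$ is invariant. They are therefore equal by (V). ∎

In $\mathbb B$, put
$$q_v=\hat p_v+t(v,\lambda),\qquad R_v=\sum_s\alpha_s(v)k_s\,s,\qquad\mathcal D_v=p_v+R_v,\qquad\nabla_v=\mathcal D_v+q_v .$$
Since $(v,\lambda)$ is antiholomorphic in $\lambda$, the $q_v$ satisfy the same relations as the $\hat p_v$. The operators $e^{-(\lambda,x)}\mathcal D_ve^{(\lambda,x)}$ have meromorphic coefficients. When $t=1$ and $G$ fixes $0$, they are the elliptic Dunkl operators of [EM].

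**Lemma 2.** We have $[\nabla_v,\nabla_w]=0$ and $(g\hat g)\nabla_v(g\hat g)^{-1}=\nabla_{gv}$.

*Proof.* Equivariance follows from (K5). For commutativity, first compute
$$[p_v+q_v,\,k_ss]=\big(t\,\partial_vk_s+u\,\hat\partial_vk_s+k_s\,p_{v-sv}\big)s .$$
The function $k_s$ depends only on $\alpha_s(x)$ and $\alpha_s(\lambda)$. The right side is therefore $\alpha_s(v)$ times an element independent of $v$. These terms cancel in $[\nabla_v,\nabla_w]$, leaving
$$[\nabla_v,\nabla_w]=[R_v,R_w]=\sum_g\Omega_g\,g .$$
The functions $\Omega_g$ do not depend on $t$ or $u$, so we may take $t=u=0$. Also $\Omega_1=0$, because $\alpha_{s^{-1}}=\alpha_s$.

For the other terms we adapt the argument of [EM]. Fix a generic $\lambda$, so that $(g-1)\lambda\notin\hat\Gamma$ for all $g\neq1$. Let $F$ be a nowhere vanishing section of $\mathcal P|_{U\times\{\lambda\}}$. The sets $U$ admitting such a section cover $X$. We have
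$$F\mathcal D_vF^{-1}=p_v+\sum_s\alpha_s(v)\,\frac{k_s\,F(x)}{F(s^{-1}\cdot x)}\,s .$$
By (K1) and (K2), this is an admissible choice of $y_v\in\mathcal H_{0,0,C}(U)$.

Thus $F[R_v,R_w]F^{-1}$ is an element of order zero of $\mathcal H_{0,0,C}(U)$. By (3), its coefficients $\Omega_gF(x)/F(g^{-1}\cdot x)$ are regular on $U$. As $U$ varies, we find that $e^{((g-1)\lambda,x)}\Omega_g$ is holomorphic on $V$. By (V), $\Omega_g=0$ for $g\ne1$. ∎

## 4. The kernel

By Lemma 2, the assignments $v\mapsto\nabla_v$ and $g\mapsto g\hat g$ define a homomorphism $SV\rtimes G\to\mathbb B$. Let $\mathbb C$ be the $SV\rtimes G$-module on which $V$ acts by zero and $G$ acts trivially. Set
$$\mathbb M=\mathbb B\otimes_{SV\rtimes G}\mathbb C,\qquad\delta=1\otimes1 .$$
Then
$$\hat g\,\delta=g^{-1}\delta,\qquad(p_v+q_v)\delta=-R_v\delta. \tag{7}$$

Let $\mathbb A\subset\mathbb B$ be generated by $\mathcal F$, the $p_v$ and the $g$. Let $\hat{\mathbb A}$ be generated by $\mathcal F$, the $\hat p_v$ and the $\hat g$. The symbol of $\nabla_v$ is $p_v+\hat p_v$. Hence multiplication $\mathbb A\otimes(SV\rtimes G)\to\mathbb B$ is an isomorphism on associated graded spaces, and the same holds for $\hat{\mathbb A}$. Consequently:

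**(F)** The maps $\mathbb A\to\mathbb M$ and $\hat{\mathbb A}\to\mathbb M$ given by $a\mapsto a\delta$ are filtered isomorphisms.

Fix $U,\hat U$, and write $\Pi=\mathcal P(U\times\hat U)\subset\mathcal F$.

**Lemma 3.**

(a) $\mathcal M_g(\hat U)\,\hat g\,\Pi\delta=g^{-1}\Pi\delta$.

(b) $(y_v+\hat y_v)\Pi\delta\subset\sum_g g\,\Pi\delta$.

*Proof.* (a) For $\psi\in\mathcal M_g(\hat U)$ and $F\in\Pi$, relation (7) gives
$$\psi\hat gF\delta=g^{-1}F'\delta,\qquad F'=\psi(\lambda)F(g^{-1}\cdot x,g^{-1}\lambda).$$
Translating $\lambda$ by $\mu$ multiplies $F'$ by $\chi_\mu(g\cdot0)\chi_\mu(x-g\cdot0)=\chi_\mu(x)$. Also, $e^{(\lambda,x)}F'$ is regular over $U\times\hat U$. Thus $\psi\otimes F\mapsto F'$ is a nowhere vanishing map of line bundles $\mathcal M_g\otimes(g^{-1}\times g^{-1})^*\mathcal P\to\mathcal P$. It is an isomorphism, and (a) follows because $U\times\hat U$ is affine.

(b) For $F\in\Pi$, relation (7) gives
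$$(y_v+\hat y_v)F\delta=\big[t(\partial_vF+\hat m_vF)+u(\hat\partial_vF+\eta_vF)\big]\delta+\sum_s\alpha_s(v)E_s\,s\,\delta,$$
where
$$E_s=\phi_s(x)F(s^{-1}\cdot x,\lambda)+\hat\phi_{s^{-1}}(\lambda)F(x,s\lambda)-k_s(x,\lambda)F(x,\lambda).$$

The function $\partial_vF+\hat m_vF$ lies in $\Pi$. Its regularity holds because $\partial_v$ commutes with $e^{(\lambda,x)}$. Its transformation law follows from $\partial_v\chi_\mu=(v,\mu)\chi_\mu$ and $\hat m_v(\lambda+\mu)=\hat m_v(\lambda)-(v,\mu)$.

The function $\hat\partial_vF+\eta_vF$ also lies in $\Pi$. Its transformation law is clear, and its regularity follows from
$$e^{(\lambda,x)}(\hat\partial_vF+\eta_vF)=\big(\hat\partial_v+\eta_v-(v,x)\big)\big(e^{(\lambda,x)}F\big).$$

Each of the three terms of $E_s$ becomes meromorphic after multiplication by $e^{(s\lambda,x)}$. Each is multiplied by $\chi_\mu(s^{-1}\cdot x)$ when $\lambda$ is translated by $\mu$. For the third term, these two statements follow from (K1) and (K4). Thus $E_s$ is a rational section of $(s^{-1}\times1)^*\mathcal P$. On $U\times\hat U$ it has at most simple poles, along $X^s\times\hat X$ and $X\times\hat X^s$.

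- Along $X^s\times\hat X$ we have $F(s^{-1}\cdot x,\lambda)=F(x,\lambda)$. The residues of the first and third terms cancel by (K2).
- Along $X\times\hat X^s$ we have $F(x,s\lambda)=\chi_{(s-1)\lambda}(x)F(x,\lambda)$. The residues of the second and third terms cancel by (K3).

So $E_s$ is regular in codimension one, and hence regular. This says that $E_s\,s\in s\Pi$. ∎

**Proposition 4.** The subspaces $\mathcal H(U)\Pi\delta$ and $\hat{\mathcal H}(\hat U)\Pi\delta$ of $\mathbb M$ coincide. Denote this subspace by $K=K(U,\hat U)$. Multiplication gives isomorphisms
$$\mathcal H(U)\otimes_{\mathcal O(U)}\Pi\ \xrightarrow{\ \sim\ }\ K\ \xleftarrow{\ \sim\ }\ \hat{\mathcal H}(\hat U)\otimes_{\mathcal O(\hat U)}\Pi. \tag{8}$$
Moreover,
$$\hat{\mathcal H}(\hat U)=\bigoplus_{\beta,g}\hat y^\beta\,\mathcal M_g(\hat U)\,\hat g. \tag{9}$$

*Proof.* By Lemma 3, every generator of $\hat{\mathcal H}(\hat U)$ maps $\Pi\delta$ into $\mathcal H(U)\Pi\delta$. The two algebras commute, so $\mathcal H(U)\Pi\delta$ is stable under $\hat{\mathcal H}(\hat U)$. The same argument applies with the roles reversed, so the two subspaces coincide.

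The elements $y^\beta g$ form a right $\mathcal F$-basis of $\mathbb A$. Hence (3) and (F) give the first isomorphism in (8). They also give
$$\operatorname{gr}K=\bigoplus_g\mathbb C[p]\,g\,\Pi\delta\subset\operatorname{gr}\mathbb M .$$
In $\operatorname{gr}\mathbb M$ we have $\hat p_v\,g\delta=-p_{gv}\,g\delta$. Together with Lemma 3(a), this yields
$$\operatorname{gr}K=\bigoplus_g\mathbb C[\hat p]\,\mathcal M_g(\hat U)\,\hat g\,\Pi\delta .$$

Let $h\in\hat{\mathcal H}(\hat U)$ have symbol $\sum\hat p^\beta\psi_{\beta,g}(\lambda)\hat g$. Since $h\Pi\delta\subset K$, property (F) implies
$$\psi_{\beta,g}\,\hat g\,\Pi\subset\mathcal M_g(\hat U)\,\hat g\,\Pi .$$
The sections in $\Pi$ have no common zero, so $\psi_{\beta,g}\in\mathcal M_g(\hat U)$. Subtracting $\sum\hat y^\beta\psi_{\beta,g}\hat g$ from $h$ and inducting on the order proves (9). The second isomorphism in (8) now follows from (9) and (F), as the first did. ∎

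By (3) and (9), both $\mathcal H$ and $\hat{\mathcal H}$ are quasi-coherent and flat over $\mathcal O$ on either side, since this holds for their associated graded sheaves.

## 5. Proof of Theorem A

Choose a finite cover of $\hat X$ by sets $\hat U_i$, and write $\hat U_I$ for their intersections. For a complex $N$ of right $\hat{\mathcal H}$-modules, define $\Phi(N)(U)$ to be the total Čech complex with terms
$$N(\hat U_I)\otimes_{\hat{\mathcal H}(\hat U_I)}K(U,\hat U_I).$$
It is a complex of left $\mathcal H(U)$-modules.

By the second isomorphism in (8), these terms equal
$$N(\hat U_I)\otimes_{\mathcal O(\hat U_I)}\mathcal P(U\times\hat U_I).$$
The underlying complex of $\mathcal O_X$-modules is therefore the Čech model for $\Phi_0(N)$. In particular, $\Phi(N)$ is quasi-coherent, and $\Phi$ preserves quasi-isomorphisms and direct sums.

Write $\operatorname{Ind}$ for induction from $\mathcal O$-modules, on either variety. By the first isomorphism in (8),
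$$\Phi(\operatorname{Ind}E)=\operatorname{Ind}\Phi_0(E).$$
Under this identification, $\Phi_0$ takes the unit $E\to\operatorname{Ind}E$ to the unit $\Phi_0E\to\operatorname{Ind}\Phi_0E$. Indeed, both maps are induced by the inclusion $\Pi\delta\subset K$.

Induction and the forgetful functor are exact and adjoint, so they remain adjoint on derived categories. It follows that the map
$$\Phi:\operatorname{Hom}(\operatorname{Ind}E,N)\to\operatorname{Hom}(\Phi\operatorname{Ind}E,\Phi N)$$
is identified with
$$\Phi_0:\operatorname{Hom}_{D(\hat X)}(E,N)\to\operatorname{Hom}_{D(X)}(\Phi_0E,\Phi_0N).$$
This map is bijective by Mukai's theorem.

The forgetful functors preserve direct sums and detect zero objects. Hence, on both sides, the objects induced from perfect complexes are compact generators.

Consider the objects $N'$ for which $\Phi$ is bijective on $\operatorname{Hom}(N',N)$ for every $N$. They form a triangulated subcategory that is closed under direct sums and contains the generators. So $\Phi$ is fully faithful. Its essential image is triangulated and closed under direct sums. It contains the generators of $D(\mathcal H)$ because $\Phi_0$ is an equivalence. So $\Phi$ is an equivalence. ∎

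## 6. Proofs of Theorem B and Corollary C

### Proof of Theorem B

Let $\mathbb C_0$ be the skyscraper sheaf at $0\in\hat X$, and put $\hat\Delta=\operatorname{Ind}\mathbb C_0$. Since $\Phi_0(\mathbb C_0)=\mathcal O_X$, Theorem A gives
$$\Phi(\hat\Delta)=\mathcal H,\qquad\operatorname{Ext}^*(\hat\Delta,\hat\Delta)\cong\operatorname{Ext}^*_{\mathcal H}(\mathcal H,\mathcal H). \tag{10}$$

**Step 1: the dual algebra near $0$.** By (1), $\hat C_{s^{-1}}(0)=c_s/(\zeta_s-1)$. Consider the rational Dunkl operators
$$Y_v=q_v+\sum_s\frac{c_s}{\zeta_s-1}\,\frac{\alpha_s(v)}{\alpha_s(\lambda)}\,\hat s^{-1}.$$
They commute and are equivariant [DO, EG]. Since $\xi(s\lambda)-\xi(\lambda)=(\zeta_s-1)\alpha_s(\lambda)\xi(e_s)$, we have
$$[Y_v,\xi(\lambda)]=u\,\xi(v)+\sum_sc_s\,\xi(e_s)\alpha_s(v)\,\hat s^{-1}.$$
Comparing with (4), we obtain an anti-homomorphism $\iota:\mathsf H\to\hat{\mathbb A}$ with
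$$\iota(v)=-Y_v,\qquad\iota(\xi)=-\xi(\lambda),\qquad\iota(g)=\hat g^{-1}.$$
It is injective, as one sees on symbols.

Fix $\hat U\ni0$. Let $\mathcal O_0=\mathbb C\{\lambda\}$ be the ring of convergent power series, with maximal ideal $\mathfrak m$. Passing to germs at $\lambda=0$, put
$$\hat{\mathcal H}_0=\bigoplus_{\beta,g}Y^\beta\hat g\,\mathcal O_0 .$$
This is an algebra, since $[Y_v,\mathcal O_0]\subset\mathcal O_0\rtimes G$.

We have $\hat y_v-Y_v\in\mathcal O_0\rtimes G$, and each $\mathcal M_g(\hat U)$ contains a function that does not vanish at $0$. By (9) and the PBW theorem for $\mathsf H$, the algebra $\hat{\mathcal H}_0$ is therefore obtained both from $\hat{\mathcal H}(\hat U)$ and from $\iota(\mathsf H)$ by extending scalars to $\mathcal O_0$, on either side.

**Step 2: the Ext algebras.** Extension of scalars gives two exact functors to right $\hat{\mathcal H}_0$-modules. One is defined on right $\hat{\mathcal H}$-modules, and the other on left $\mathsf H$-modules. They take $\hat\Delta$ and $\Delta$ to the same module
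$$\Delta_0=\hat{\mathcal H}_0/\mathfrak m\hat{\mathcal H}_0 .$$
Every element of $\hat\Delta$ or $\Delta$ is killed by a power of the ideal of $0$, so the underlying spaces do not change.

By adjunction, the three self-Ext groups are
$$\operatorname{Ext}^*_{\mathcal O_{\hat X}}(\mathbb C_0,\Delta_0),\qquad\operatorname{Ext}^*_{\mathbb C[\lambda]}(\mathbb C,\Delta_0),\qquad\operatorname{Ext}^*_{\mathcal O_0}(\mathbb C,\Delta_0).$$
By flat base change, the first two map isomorphically to the third. These maps are induced by exact functors, so they respect Yoneda products.

Combined with (10), this proves the cohomological statement. In degree zero, passing to opposite algebras gives the algebra isomorphism $\sigma\mapsto L_\sigma$.

**Step 3: symbols.** The identification $\Phi(\hat\Delta)(U)=\mathbb C_0\otimes_{\mathcal O(\hat U)}K=\mathcal H(U)$ sends the class of $hF\delta$ to $hF(x,0)$. Choose $F\in\Pi$ with $F(x,0)=1$. For $\sigma\in\Sigma$, use (F) to write
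$$\iota(\sigma)F\delta=L(\lambda)\,\delta,\qquad L(\lambda)\in\mathbb A. \tag{11}$$
As a germ at $\lambda=0$, the left side lies in $\mathcal O_0K$. So $L(\lambda)$ is regular at $\lambda=0$, and by the definition of $\Phi$ we have $L_\sigma=L(0)$. This value is unchanged if $\sigma$ is replaced in (11) by any element of $\sigma+\mathsf HV^*$.

Let $\sigma=\sum_gQ_g\,g$ be homogeneous. By (7), the symbol of the left side of (11) is
$$\sum_g\hat g^{-1}Q_g(-\hat p)F\delta=\sum_gF(x,g\lambda)\,Q_g(p)\,g\,\delta .$$
Setting $\lambda=0$ shows that $L_\sigma$ has symbol $\sigma$. In degree zero, this says $L_g=g$. ∎

### Proof of Corollary C

Let $u=0$. Then the $q_v$ commute with $\mathbb A$, so the $\mathcal D_v$ commute with each other by Lemma 2.

(1) If $z$ is central, then $\iota(z)$ commutes with all linear functions of $\lambda$. It therefore involves no $\hat g\ne1$; this is the argument of the lemma in [EFMV, §2.5]. Define $z^{\rm cl}$ by $\iota(z)=z^{\rm cl}(\lambda,-q)$. Since $-q_v\delta=\mathcal D_v\delta$, we get
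$$\iota(z)F\delta=F\,z^{\rm cl}(\lambda,\mathcal D)\,\delta .$$
The claim follows from (11), because $F(x,0)=1$.

(2) The algebra $(SV)^G$ is central in $\Sigma$. So the $L_Q$ commute with each other and with $G$. Replacing group elements by $1$ is multiplicative on operators that commute with $G$. We thus obtain commuting operators with symbols $Q$, for every $t$.

By part (1), their coefficients are polynomials in $t$. The coefficient of $t$ in the commutator of two of them is the Poisson bracket of their values at $t=0$. This bracket therefore vanishes. ∎

We need one more property of these Hamiltonians.

**Lemma 5.** Let $u=0$, and let $Q\in(SV)^G$ be homogeneous of degree $d$. Then $L_Q-Q(p)$ has order at most $d-2$.

*Proof.* Let $T_v=p_v+\sum_s\alpha_s(v)\psi_s\,s$ be any commuting family, with functions $\psi_s$. Expand monomials and use the rule $d_s(QQ')=Q\,d_sQ'+(d_sQ)\,sQ'$. For any homogeneous $Q$ of degree $d$, this gives
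$$Q(T)=Q(p)+\sum_s\psi_s\,(d_sQ)(p)\,s+(\text{terms of order}\le d-2).$$
For invariant $Q$, the middle sum vanishes.

Applied to the family $-Y_v$, this shows that $Q^{\rm cl}(\lambda,p)-Q(p)$ has degree at most $d-2$ in $p$. Applied to the family $\mathcal D_v$, it shows that $Q(\mathcal D)-Q(p)$ has order at most $d-2$. Now use Corollary C(1). ∎

## 7. Proof of Theorem D

Put $\Sigma_\rho=\epsilon\Sigma\epsilon$. The module $\Delta\epsilon$ is the Verma module $\Delta(\rho)$. By Theorem B,
$$\mathcal A_\rho\cong\Sigma_\rho=\operatorname{End}_{\mathsf H}(\Delta(\rho))^{\rm op},$$
and this isomorphism matches order with degree.

We use the following result of Bellamy [B, Theorem 4.1 and Corollary 4.4]. Let $u=0$, and let $\rho$ be alone in its family. Then the centre of $\mathsf H$ surjects onto $\operatorname{End}_{\mathsf H}(\Delta(\rho))$. This algebra is a graded polynomial ring with Hilbert series
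$$T^{-b}f(T)\prod_{i=1}^n(1-T^{d_i})^{-1}. \tag{12}$$
Here the $d_i$ are the degrees of $G$, the polynomial $f$ is the graded multiplicity of $\rho^*$ in the coinvariant algebra of $SV$, and $b$ is the lowest exponent of $f$.

**Part 1.** This follows from Bellamy's result and Corollary C, since $f(1)=\dim\rho$.

**Part 2.** Let $D\in\mathbb D_\rho$ commute with $\mathcal A_\rho$. Let $r$ be its order, and let $\sigma=\sum_g\sigma_g(x,p)g$ be its symbol. We show that $\sigma\in\Sigma_\rho$.

The operator $D$ commutes with $L_Q$ for every homogeneous invariant $Q$. By Lemma 5, the terms of order $r+\deg Q-1$ in $[L_Q,D]$ give
$$\sum_i\frac{\partial Q}{\partial p_i}\,\frac{\partial\sigma_g}{\partial x_i}=0\qquad\text{for all }g .$$
The basic invariants have nonzero Jacobian, so each $\sigma_g$ is independent of $x$. Thus $\sigma$ belongs to
$$M=\epsilon\,(SV\rtimes G)\,\epsilon .$$
Taking symbols in $[D,\mathcal A_\rho]=0$ shows that $\sigma$ commutes with $\Sigma_\rho$.

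Let $\Bbbk$ be the fraction field of $(SV)^G$. Galois theory gives
$$\Bbbk\otimes_{(SV)^G}(SV\rtimes G)=\operatorname{End}_\Bbbk(\operatorname{Frac}SV).$$
By the normal basis theorem, $\Bbbk\otimes M$ is therefore a matrix algebra of size $\dim\rho$ over $\Bbbk$. By Part 1, $\Bbbk\otimes\Sigma_\rho=\operatorname{Frac}\Sigma_\rho$ is a subfield of degree $\dim\rho$. Such a subfield is its own centralizer, so $\sigma\in\operatorname{Frac}\Sigma_\rho$.

The algebra $M$ is a finite $(SV)^G$-module, so $\sigma$ is integral over $(SV)^G$. The polynomial ring $\Sigma_\rho$ is integrally closed. Hence $\sigma\in\Sigma_\rho$.

Now $D-L_\sigma$ commutes with $\mathcal A_\rho$ and has smaller order. By induction, $D\in\mathcal A_\rho$.

**Part 3.** For these groups, the map $C\mapsto c$ is onto the space of conjugation-invariant functions on $\mathcal R$. The spectrum of the centre of $\mathsf H$ is smooth for generic $c$, and for every $c\ne0$ when $G=S_n$ [EG]. When it is smooth, all families are singletons; see [B].

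The hook formula for fake degrees [St] reads
$$f(T)=T^b\prod_{i=1}^n(1-T^{mi})\prod_\square\big(1-T^{m\,h(\square)}\big)^{-1}.$$
Since $d_i=mi$, the series (12) equals $\prod_\square(1-T^{m\,h(\square)})^{-1}$; for $m=1$ this is noted in [B]. The Hilbert series of a graded polynomial ring determines the degrees of its homogeneous generators. By Theorem B, these degrees are the orders of the corresponding operators. ∎
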